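\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbold}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}

\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\SKB}{\underline{\cK}_{B}}
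\newcommand{\SKE}{\underline{\cK}_{\scE}}
\newcommand{\unit}{\mathbb{1}}
\newcommand{\Verd}{/\!\!/}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\threestars}{\medbreak\begin{center}*\ *\ *\end{center}\medbreak}

\begin{document}

\title{Shared tensor-ideals and birationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Balmer--Stevenson birationality theorem, which compares a tensor-triangulated category with its stable category relative to a rigid object. The two categories have the same objects, and we show that the two open subsets in the theorem consist of literally the same primes. The argument uses the universal property of localization and one octahedron. It involves no nilpotence, and the ambient category need not be rigid.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

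There are two ways of making objects vanish in a triangulated category. Verdier's way is to invert morphisms, and it produces an exact functor. The naive way is to discard the morphisms that factor through the unwanted objects. Beligiannis~\cite{Bel00} discovered that this additive quotient is also triangulated under a Frobenius hypothesis, although the quotient functor is then rarely exact.

The lack of exactness can be cured by localizing both sides. Results of this kind appeared in representation theory, in the work of Baland and Stevenson~\cite[Theorem~3.4]{BaS19} and of Carlson~\cite[Proposition~6.3]{Car18}. Balmer and Stevenson~\cite{BS21} proved a general one and, in the presence of a tensor, turned it into a statement about spectra. Our purpose is to give a simpler proof of their theorem.

\threestars

Fix an essentially small tensor-triangulated category~$\cK$ and a rigid object~$B$ in~it. Write
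\[
\pi\colon \cK\longrightarrow\SKB
\]
for the additive quotient that kills all objects $B\otimes X$. The category~$\SKB$ is again tensor-triangulated. It has the objects and the tensor of~$\cK$, but its own suspension and its own cones. Let $\xi\colon F\to\unit$ be the fibre of the coevaluation $\unit\to B^\vee\otimes B$, and let $C$ be the cone of $\xi\otimes\xi$ in~$\cK$.

\begin{Thm}[{Birationality, \cite[Theorems~1.1 and~8.7]{BS21}}]
\label{thm:intro}%
Put $U=\Spc(\cK)\smallsetminus\supp(B)$ and $V=\Spc(\SKB)\smallsetminus\supp(\pi C)$. Then $\pi$ induces a tensor-triangulated equivalence~$\pi|_U$ making the square
\[
\xymatrix{
\cK \ar[d]_-{\res_U} \ar[r]^-{\pi} & \SKB \ar[d]^-{\res_V}
\\
\cK(U) \ar[r]^-{\pi|_U}_-{\cong} & \SKB(V)
}
\]
commute, and $\Spc(\pi|_U)$ is a homeomorphism from $V$ to~$U$.
\end{Thm}

The original proof, which is the only one we know of, assumes every object of~$\cK$ rigid and has three stages. It first describes all thick subcategories of the stable category by a relative two-out-of-three property~\cite[Proposition~5.4]{BS21}. It then shows, by two successive homotopy pushouts, that $\pi$ becomes exact in suitable Verdier quotients~\cite[Theorem~5.6]{BS21}. Finally, it matches the ideals generated by $B$ and by~$\pi C$: Each is recognized as a nilpotence locus of~$\xi$ by means of~\cite[\S\,2]{Bal10}, and nilpotence is lifted along~$\pi$.

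We replace these three stages by two observations. The first is that exactness should only be checked for the functor going \emph{out of} the stable category, where it is a matter of rotating a triangle. The inverse of that functor comes for free, since a Verdier quotient has a universal property among all functors, exact or not (Proposition~\ref{prop:quotients}). The second is that a thick tensor-ideal of~$\SKB$ containing~$C$ is, as a class of objects, already a thick tensor-ideal of~$\cK$ (Lemma~\ref{lem:key}). Together, they show that $U$ and $V$ are \emph{equal}, and the theorem follows from the definitions.

\medbreak

Section~\ref{se:prelims} states what we take from the literature, namely the constructions needed to formulate Theorem~\ref{thm:intro}. Section~\ref{se:quotients} contains the first observation, which does not involve the tensor. In Section~\ref{se:tensor} we verify that $\SKB$ is tensor-triangulated and write down its triangles. The second observation and the proof of the theorem are in Section~\ref{se:birationality}. No result of~\cite{BS21} is assumed.

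\bigbreak
\textbf{Acknowledgments}: Besides the theorem itself, we owe to Balmer and Stevenson the material of Section~\ref{se:tensor}, in particular the description of stable cones via~$\xi$. That an exact functor killing the injectives remains exact on the stable category is noted at the end of the proof of~\cite[Theorem~5.6]{BS21}. The formal handling of localizations goes back to Gabriel and Zisman~\cite{GZ67}, and localizing through an additive quotient is a familiar device, used for instance in~\cite{NOS22}. The factorization of $\xi\otimes W$ in Lemma~\ref{lem:key} is the usual first step of a ghost lemma; compare~\cite{Chr98} and~\cite[\S\,2]{Bal10}.

\section{Preliminaries}
\label{se:prelims}%

We fix notation and recall three constructions.

\begin{Conv}
\label{conv:objects}%
Categories are essentially small. Additive quotients and Verdier quotients are realized so that the quotient functor is the identity on objects, and we identify a full subcategory with its class of objects. We may therefore ask whether one and the same class is thick in~$\cK$ or thick in a quotient of~$\cK$. Undecorated, $\cone(f)$ means the cone taken in~$\cK$. We write $\add$ for closure under finite sums and retracts.
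\end{Conv}

\begin{Rec}[Verdier quotients]
\label{rec:Verdier}%
Let $\cJ$ be a thick subcategory of a triangulated category~$\cT$. The Verdier quotient $q\colon\cT\to\cT\Verd\cJ$ is exact. It kills precisely the objects of~$\cJ$ and inverts precisely the morphisms~$s$ with cone in~$\cJ$. Morphisms in~$\cT\Verd\cJ$ are fractions $q(f)\,q(s)^{-1}$. \emph{Any} functor $G$ on~$\cT$ which inverts these~$s$ factors uniquely as $G=G'q$, and $G'$ is exact if $G$ is. See~\cite[\S\,2.1]{Nee01}.
\end{Rec}

\begin{Rec}[Stable categories]
\label{rec:Beligiannis}%
Let $\scE$ be a proper class of triangles in a triangulated category~$\cK$, in the sense of~\cite[\S\,2]{Bel00}. The only example we need is the class of distinguished triangles split by a given exact functor. The third morphisms of the triangles in~$\scE$ are called \emph{phantoms}. An object $I$ is \emph{injective} if $\cK(h,I)=0$ for all phantoms~$h$. There are \emph{enough} injectives if every object $X$ fits in a triangle
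\begin{equation}
\label{eq:envelope}%
X\longrightarrow I_X\longrightarrow \Sigma_{\scE}X\xto{\ \alpha_X\ }\Sigma X
\end{equation}
of~$\scE$ with $I_X$ injective. \emph{Projectives} are defined dually. One calls $\scE$ \emph{Frobenius} when projectives and injectives are the same and there are enough of both.

In that case, let $\pi\colon\cK\to\SKE$ be the additive quotient by the injectives. By Beligiannis~\cite[Theorem~7.2]{Bel00}, the category $\SKE$ is triangulated as follows. Choose triangles~\eqref{eq:envelope}; the choice is immaterial up to canonical isomorphism. The suspension is $X\mapsto\Sigma_{\scE}X$. It sends the class of $f\colon X\to Y$ to the class of the third component~$f'$ of any morphism between the triangles~\eqref{eq:envelope} that extends~$f$. In particular $\alpha_Y\circ f'=\Sigma f\circ\alpha_X$. Pushing out~\eqref{eq:envelope} along~$f$ gives a distinguished triangle
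\begin{equation}
\label{eq:pushout}%
Y\xto{\ g\ }Z\xto{\ h\ }\Sigma_{\scE}X\xto{\ \Sigma f\circ\alpha_X\ }\Sigma Y
\end{equation}
in~$\cK$. Up to isomorphism, the distinguished triangles of~$\SKE$ are the resulting diagrams
\begin{equation}
\label{eq:standard}%
X\xto{\ \pi f\ }Y\xto{\ \pi g\ }Z\xto{\ \pi h\ }\Sigma_{\scE}X.
\end{equation}
\end{Rec}

\begin{Rec}[Spectra]
\label{rec:Spc}%
As in~\cite[Definition~1.1]{Bal05}, a \emph{tt-category}~$\cT$ is a triangulated category with a symmetric monoidal structure that is exact in each variable, and a \emph{tt-functor} is an exact tensor functor. (The further Koszul sign rule considered in~\cite{BS21} plays no role here.) A \emph{tt-ideal} is a thick subcategory~$\cJ$ with $\cT\otimes\cJ\subseteq\cJ$. In that case $\cT\Verd\cJ$ is a tt-category and $q$ is a strict tensor functor.

The space $\Spc(\cT)$ consists of the \emph{primes}: the proper tt-ideals~$\cP$ such that $X\otimes Y\in\cP$ forces $X\in\cP$ or $Y\in\cP$. The subsets $\supp(X)=\{\cP\mid X\notin\cP\}$ form a basis of closed sets. For $U=\Spc(\cT)\smallsetminus\supp(X)$, the objects supported outside of~$U$ are those lying in every $\cP\in U$, and one defines
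\begin{equation}
\label{eq:T(U)}%
\cT(U)=\Big(\cT\Verd\bigcap_{\cP\in U}\cP\Big)^{\natural}
\end{equation}
where $\natural$ is idempotent completion. The canonical tt-functor $\res_U\colon\cT\to\cT(U)$ identifies $\Spc(\cT(U))$ with~$U$, by taking preimages of primes; see~\cite[\S\,3]{Bal05}.
\end{Rec}

\section{Comparing Verdier quotients}
\label{se:quotients}%

In this section $\cK$ is merely triangulated and $\scE$ is a Frobenius class. The next statement is the equivalence of~\cite[Theorem~5.6 and Corollary~5.10]{BS21}.

\begin{Prop}
\label{prop:quotients}%
Let $\cJ$ be a thick subcategory of~$\cK$ containing the injectives. Then $\cJ$ is also thick in~$\SKE$, and $\pi$ induces an exact isomorphism of categories
\[
\bar\pi\colon\cK\Verd\cJ\isoto\SKE\Verd\cJ.
\]
\end{Prop}

\begin{proof}
The functor $q\colon\cK\to\cK\Verd\cJ$ kills the injectives, so $q=\bar q\,\pi$ for an additive functor $\bar q\colon\SKE\to\cK\Verd\cJ$. Since $q(I_X)=0$, the morphisms $\theta_X=-q(\alpha_X)$ form a natural isomorphism $\theta\colon\bar q\,\Sigma_{\scE}\isoto\Sigma\,\bar q$. Apply $q$ to~\eqref{eq:pushout} and replace the third object by $\Sigma X$ using~$\theta_X$. We get a distinguished triangle
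\[
Y\xto{\ qg\ }Z\xto{\ \theta_X\circ\, qh\ }\Sigma X\xto{\ -\Sigma qf\ }\Sigma Y,
\]
which is the rotation of the image of~\eqref{eq:standard}. So $\bar q$ is exact.

Its kernel~$\cJ$ is therefore thick in~$\SKE$. Let $r\colon\SKE\to\SKE\Verd\cJ$ be the Verdier quotient, so that $\bar q=\psi\,r$ with $\psi$ exact. If a morphism $s$ of~$\cK$ is inverted by~$q$, then $\pi s$ is inverted by the exact functor~$\bar q$. Its cone in~$\SKE$ then lies in~$\cJ$, so $r\pi(s)$ is invertible. By Recollection~\ref{rec:Verdier} there is a functor $\bar\pi$ with $\bar\pi\,q=r\,\pi$:
\[
\xymatrix@C=5em@R=2.5em{
\cK \ar[r]^-{\pi} \ar[d]_-{q} & \SKE \ar[d]^-{r} \ar[ld]_-{\bar q}
\\
\cK\Verd\cJ \ar@<.5ex>[r]^-{\bar\pi} & \SKE\Verd\cJ. \ar@<.5ex>[l]^-{\psi}
}
\]
Now $\psi\bar\pi\,q=q$ and $\bar\pi\psi\,r\pi=r\pi$. We may cancel $q$ and $r$ by their universal property, and $\pi$ because it is surjective on objects and morphisms. Hence $\bar\pi$ is the inverse of the exact functor~$\psi$, and is therefore exact.
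\end{proof}

\section{Stabilizing at a rigid object}
\label{se:tensor}%

For the rest of the paper, $\cK$ is a tt-category and $B\in\cK$ is rigid. This means that we have a dual $B^\vee$ and morphisms $\coev\colon\unit\to B^\vee\otimes B$ and $\ev\colon B\otimes B^\vee\to\unit$ satisfying the unit-counit relations. By symmetry, $B^\vee\otimes-$ is both left and right adjoint to $B\otimes-$. We now set up the tt-category~$\SKB$ of Theorem~\ref{thm:intro}; compare~\cite[Corollary~7.11 and Theorem~8.5]{BS21}.

\begin{Cons}
\label{cons:xi}%
Put $A=B^\vee\otimes B$, choose a distinguished triangle
\begin{equation}
\label{eq:xi}%
F\xto{\ \xi\ }\unit\xto{\ \coev\ }A\longrightarrow\Sigma F
\end{equation}
and put $C=\cone(\xi\otimes\xi)$. The relation $(\ev\otimes B)\circ(B\otimes\coev)=\mathrm{id}_B$ shows that $B\otimes\coev$ is a split monomorphism. Therefore
\begin{equation}
\label{eq:xi-kills}%
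\xi\otimes B=0.
\end{equation}
Note also that for every $f\colon X\to Y$, bifunctoriality of the tensor gives
\begin{equation}
\label{eq:natural}%
f\circ(\xi\otimes X)=\xi\otimes f=(\xi\otimes Y)\circ(F\otimes f).
\end{equation}
\end{Cons}

\begin{Prop}
\label{prop:setup}%
The class $\scE$ of triangles split by $B\otimes-$ is Frobenius, with injectives $\add(B\otimes\cK)$. Its stable category $\SKB$ is a tt-category and $\pi\colon\cK\to\SKB$ is a strict tensor functor. For every morphism $f$ of~$\cK$, the cone of $\pi f$ in~$\SKB$ is $\cone(\xi\otimes f)$. In particular, the cone of $\pi\xi$ is~$C$.
\end{Prop}

\begin{proof}
The phantoms are the $h$ with $B\otimes h=0$. By the two adjunctions, every $B^\vee\otimes X$ is injective and projective. So is every object of $\add(B\otimes\cK)$, since $B$ is a retract of $B\otimes B^\vee\otimes B$. Under $B\otimes-$, the morphisms
\[
\coev\otimes X\colon X\to B^\vee\otimes B\otimes X
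\qquad\text{and}\qquad
\ev\otimes X\colon B\otimes B^\vee\otimes X\to X
\]
become a split monomorphism and a split epimorphism respectively. Thus there are enough injectives and projectives. The first morphism splits if $X$ is injective and the second if $X$ is projective, so in both cases $X\in\add(B\otimes\cK)$.

For~\eqref{eq:envelope} we take the triangle~\eqref{eq:xi} tensored with~$X$ and rotated. Then $\Sigma_{\scE}=\Sigma(F\otimes-)$ and $\alpha_X=-\Sigma(\xi\otimes X)$. By~\eqref{eq:natural}, the triangle~\eqref{eq:pushout} is then the rotation of a distinguished triangle
\begin{equation}
\label{eq:twisted}%
F\otimes X\xto{\ \xi\otimes f\ }Y\xto{\ g\ }Z\xto{\ h\ }\Sigma(F\otimes X),
\end{equation}
which gives the formula for cones. The morphisms killed by~$\pi$ are closed under tensoring, so the tensor descends to~$\SKB$. It is exact in each variable because $-\otimes W$ turns the triangle~\eqref{eq:twisted} for~$f$ into the one for~$f\otimes W$.
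\end{proof}

\section{Tensor-ideals and birationality}
\label{se:birationality}%

We keep the notation of Section~\ref{se:tensor} and prove Theorem~\ref{thm:intro} in the following more precise form. Recall from Convention~\ref{conv:objects} that $\cK$ and $\SKB$ have the same objects.

\begin{Thm}
\label{thm:birationality}%
Let $B$ be a rigid object of a tt-category~$\cK$ and let $C=\cone(\xi\otimes\xi)$ be as in Construction~\ref{cons:xi}.
\begin{enumerate}[\rm(a)]
\item
The tt-ideals of $\cK$ containing $B$ are exactly the tt-ideals of $\SKB$ containing~$C$. For each such~$\cJ$, the functor $\pi$ induces a tt-equivalence $\cK\Verd\cJ\isoto\SKB\Verd\cJ$.
\smallbreak
\item
The spaces $U=\Spc(\cK)\smallsetminus\supp(B)$ and $V=\Spc(\SKB)\smallsetminus\supp(C)$ are equal. There is a tt-equivalence
\[
\pi|_U\colon\cK(U)\isoto\SKB(V)
\]
such that $\pi|_U\circ\res_U=\res_V\circ\,\pi$, and $\Spc(\pi|_U)\colon V\to U$ is the identity.
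\end{enumerate}
\end{Thm}

The only missing ingredient is the passage from $\SKB$ back to~$\cK$.

\begin{Lem}
\label{lem:key}%
A tt-ideal $\cJ$ of $\SKB$ containing $C$ is a tt-ideal of $\cK$ containing~$B$.
\end{Lem}

\begin{proof}
The class $\cJ$ is the kernel of the additive tensor functor $\rho\colon\cK\to\SKB\to\SKB\Verd\cJ$. It contains~$B$, and is closed in~$\cK$ under retracts and under tensoring with any object, hence under $\Sigma^{\pm1}\cong(\Sigma^{\pm1}\unit)\otimes-$. Moreover $\rho(\xi)$ is invertible, because the cone~$C$ of $\pi\xi$ belongs to~$\cJ$.

It remains to show that $W=\cone(f)$ belongs to~$\cJ$ for every $f\colon X\to Y$ with $X,Y\in\cJ$. The object $Z=\cone(\xi\otimes f)$ does belong to~$\cJ$, being the cone of~$\pi f$ in~$\SKB$. The octahedron on $\xi\otimes f=f\circ(\xi\otimes X)$ provides a distinguished triangle in~$\cK$
\[
A\otimes X\longrightarrow Z\longrightarrow W\xto{\ v\ }\Sigma(A\otimes X).
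\]
The target of $v$ is a tensor-multiple of~$B$, so $v\circ(\xi\otimes W)=0$ by~\eqref{eq:xi-kills} and~\eqref{eq:natural}. Hence $\xi\otimes W\colon F\otimes W\to W$ factors through~$Z$. Applying~$\rho$, we find that the isomorphism $\rho(\xi)\otimes\rho(W)$ factors through $\rho(Z)=0$. So $\rho(W)=0$, that is, $W\in\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birationality}]
(a) Let $\cJ$ be a tt-ideal of $\cK$ containing~$B$. It contains the injectives $\add(B\otimes\cK)$, so it is thick in~$\SKB$ by Proposition~\ref{prop:quotients}. It is a tt-ideal there since the tensor is the same. As $\cone(\xi)=A$ lies in~$\cJ$, the tensor functor $q\colon\cK\to\cK\Verd\cJ$ inverts~$\xi$, hence also $\xi\otimes\xi$. Thus $C\in\cJ$. The converse is Lemma~\ref{lem:key}.

Proposition~\ref{prop:quotients} also gives an exact isomorphism $\bar\pi\colon\cK\Verd\cJ\isoto\SKB\Verd\cJ$ with $\bar\pi\,q=r\,\pi$. It is a strict tensor functor, because $q$ and $r\pi$ are, and because every morphism of $\cK\Verd\cJ$ is a fraction $q(f)\,q(s)^{-1}$.

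(b) By definition, $U$ consists of the primes of~$\cK$ containing~$B$, and $V$ of the primes of~$\SKB$ containing~$C$. Whether a tt-ideal is prime depends only on the tensor product of objects, so $U=V$ by~(a). The topologies agree, both being generated by the open sets $\{\cP\mid X\in\cP\}$. Now apply~(a) to
\[
\cJ=\bigcap_{\cP\in U}\cP=\bigcap_{\cP\in V}\cP
\]
and let $\pi|_U$ be the idempotent completion of~$\bar\pi$. By~\eqref{eq:T(U)} this is a tt-equivalence $\cK(U)\isoto\SKB(V)$, and $\bar\pi\,q=r\,\pi$ becomes $\pi|_U\circ\res_U=\res_V\circ\,\pi$. This relation shows that $\Spc(\pi|_U)$ sends $\cP\in V$ to $\pi^{-1}(\cP)=\cP$.
\end{proof}

\threestars

\begin{Rem}
Taking the smallest ideal in Theorem~\ref{thm:birationality}\,(a), we see that the tt-ideal generated by $B$ in~$\cK$ equals the one generated by $C$ in~$\SKB$. This is the equality reached through nilpotence in~\cite[Section~8]{BS21}. Since we compare all the ideals at once, and in particular the primes, we never need to know that these two are radical. No object other than~$B$ has been assumed rigid.
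\end{Rem}

\end{document}
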